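\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\up}{{\upharpoonright}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pty}{\operatorname{par}}
\newcommand{\PR}{\mathrm{Pr}_1(\omega_1,2,\omega)}

\begin{document}

\title{Thin Kurepa families and a parity coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peng's theorem that, after any ccc forcing over a
model with a thin Kurepa family, every complete coherent Suslin tree forces
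$\PR$. The coloring is given by one formula from a coherent sequence of
functions that does not depend on the tree. We also derive a thin Kurepa
family from $\diamondsuit^+$. This removes forcing from the consistency proof
and answers a question of Peng.
\end{abstract}

\maketitle

\section{Introduction}

A recurring goal in the combinatorics of $\omega_1$ is a structure in which
each uncountable set can be refined to an uncountable set of a prescribed
kind. Posets with property K or with precaliber $\omega_1$ are familiar
examples. Refinement properties often survive ccc forcing, and so they limit
what a ccc iteration can achieve. Peng \cite{Peng} introduced thin Kurepa
families as a source of such properties that is compatible with CH, and
applied them to strong colorings.

The partition relation in question, $\PR$, goes back to Galvin \cite{Galvin}
and Shelah \cite{Shelah}. It asserts the following.
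\begin{itemize}
\item Some $\pi:[\omega_1]^2\to 2$ has the property that, for each $i<2$,
every uncountable family of pairwise disjoint nonempty finite subsets of
$\omega_1$ has members $a,b$ such that $\max a<\min b$ and $\pi$ is constantly
$i$ on $a\times b$.
\end{itemize}
If the size of the finite sets is bounded in advance, this is a theorem of
ZFC, by Todorcevic \cite{T87} for singletons and by Peng and Wu \cite{PW18} in
general. The full relation fails under $\mathrm{MA}_{\omega_1}$, as Galvin
observed, and holds if $\mathfrak b=\omega_1$ \cite{T89}.

One would like to know whether $\mathfrak t=\omega_1$ already suffices. A
Suslin tree $S$ forces $\mathfrak t=\omega_1$. So a natural candidate for a
counterexample is the extension by $S$ of a model of
$\mathrm{MA}_{\omega_1}(S)$, Martin's axiom for the ccc posets that keep $S$
Suslin \cite{LT}. With a specially designed iteration, Peng and Wu \cite{PW}
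produced such an extension in which $\PR$ holds. Peng \cite{Peng} then showed
that over a suitable ground model the choice of ccc iteration is irrelevant.

We give a shorter proof of Peng's results, in the following form.
\begin{itemize}
\item $\diamondsuit^+$ implies that there is a thin Kurepa family
(Theorem~\ref{thm:exist}). This gives the consistency with
$\mathrm{GCH}+\diamondsuit^+$ proved in \cite[Theorem 12]{Peng}, and answers
\cite[Question 2]{Peng}.
\item Given a thin Kurepa family, every complete coherent Suslin tree has a
coloring with a ccc indestructible refinement property
(Theorems~\ref{thm:coloring} and~\ref{thm:refine}, which yield the conclusions
of \cite[Theorems 15 and 17]{Peng}).
\item In every ccc extension of a model with a thin Kurepa family, every
complete coherent Suslin tree forces $\PR$ (Corollary~\ref{cor:main}, which is
\cite[Corollary 19]{Peng}).
\end{itemize}

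Two changes account for the simplification. In \cite{Peng}, the family is
transferred to the tree, and a recursion defines the colors at all nodes of a
level together, keeping certain pairs of colors opposite. We construct just one
ordinal-valued function for each level, and ask only that it be constant on
certain finite sets. The color is the parity of a node at the height named by
this function, so opposite colors appear automatically. Secondly, thinness is
obtained in \cite{Peng} by adding $\omega_1$ Cohen reals. We obtain it in ZFC
by cutting each member of the family into countably many pieces.

Several ideas come from earlier work. The definition of a thin Kurepa family,
Lemma~\ref{lem:ccc}, and the plan of closing initial segments under finitely
many families at a limit stage are from \cite{Peng}. The comparison of two
branches that differ in one coordinate, which drives
Corollary~\ref{cor:main}, is from \cite[Lemma 3 and Corollary 4]{PW}. Both
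papers also count coordinates modulo $2$. Lemma~\ref{lem:forest} is a weak form
of the finite approximations to $\omega_1$ given by Velleman's
$\omega$-morasses \cite{Velleman} and Todorcevic's construction schemes
\cite{T17}, and we prove it directly. No result of these four papers is
assumed.

Section 2 fixes notation. Section 3 extracts the coherent sequence from a thin
Kurepa family and then shows that such families exist. Section 4 defines the
coloring and derives the partition relation.

\section{Preliminaries}

Our trees are subsets $S$ of $2^{<\omega_1}$ that are closed under initial
segments, and $\hgt(t)$ is the length of $t$. For nodes $s,t$, let $D_{s,t}$
be the set of coordinates in their common domain at which they differ. A Suslin
tree $S$ is \emph{coherent} if all the sets $D_{s,t}$ are finite. It is
\emph{complete} if it is also closed under changing finitely many coordinates
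of a node. In that case every node has extensions of all greater countable
heights. For $\xi<\hgt(t)$, let $t^\xi$ be the result of changing $t$ at the
single coordinate $\xi$.

We write $f=^*g$ if the functions $f$ and $g$ agree at all but finitely many
points of their common domain.

We use two textbook facts. The first is the free set lemma, a consequence of
the $\Delta$-system lemma. The second is also the starting point of
\cite{Peng}.

\begin{fact}\label{fact:free}
If $X$ is uncountable and $h(x)$ is a finite subset of $X$ for each $x\in X$,
then there is an uncountable $Y\subseteq X$ such that $x\notin h(y)$ for all
distinct $x,y\in Y$.
\end{fact}

\begin{fact}[{\cite[Theorem III.7.6]{Kunen}}]\label{fact:kurepa}
Under $\diamondsuit^+$ there is $\K\subseteq P(\omega_1)$ such that
$\{X\cap\alpha:X\in\K\}$ is countable for each $\alpha<\omega_1$, and each
uncountable subset of $\omega_1$ contains an uncountable member of $\K$.
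\end{fact}

\section{Thin Kurepa families}

Let $W$ be a set with a height function $\hgt:W\to\omega_1$. The main case is
$W=\omega_1$ with $\hgt$ the identity. Only Theorem~\ref{thm:coloring} applies
the results of this section to another $W$, namely a tree. Put
$W\up\beta=\{x\in W:\hgt(x)<\beta\}$.

A \emph{block} is a nonempty finite subset of $W$. For blocks $a$ and $b$,
write $a<b$ if $\hgt(x)<\hgt(y)$ for all $x\in a$ and $y\in b$. A family $\A$
of blocks is \emph{non-overlapping} if it is linearly ordered by $<$. Let
$\A\up\beta$ be the set of blocks of $\A$ contained in $W\up\beta$. The
\emph{graph} of families $\A_0,\dots,\A_{n-1}$ joins two distinct points of $W$
when they lie in a common block of some $\A_i$.

\begin{defn}[\cite{Peng}]
Consider the following conditions on a collection $\F$ of non-overlapping
families.
\begin{enumerate}[{\rm (K1)}]
\item $\{\A\up\beta:\A\in\F\}$ is countable for each $\beta<\omega_1$.
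\item Each uncountable family of pairwise disjoint blocks has uncountable
intersection with some member of $\F$.
\item The graph of any finitely many members of $\F$ has only finite connected
components.
\end{enumerate}
If $W=\omega_1$ and all three hold, $\F$ is a \emph{thin Kurepa family}.
\end{defn}

In \cite{Peng}, (K3) is phrased as the finiteness of the closure of a finite
set. That closure is the union of the components meeting the set, so the two
conditions are the same.

\begin{lem}\label{lem:ccc}
A thin Kurepa family $\F$ remains one in every ccc extension.
\end{lem}

\begin{proof}
Only (K2) needs proof. Suppose $p$ forces that $\dot\B$ is a counterexample to
it. Let $\C$ be the set of blocks that some extension of $p$ forces into
$\dot\B$. It contains blocks with arbitrarily large minimum, so it has an
uncountable pairwise disjoint subfamily. By (K2), $\A\cap\C$ is uncountable for
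some $\A\in\F$. But $p$ forces that $\A\cap\dot\B$ is countable. By ccc, there
is $\delta<\omega_1$ such that $p$ forces $\A\cap\dot\B\subseteq\A\up\delta$.
Then $\A\cap\C\subseteq\A\up\delta$ is countable, a contradiction.
\end{proof}

The next lemma contains the main construction.

\begin{lem}\label{lem:seq}
Suppose $\F$ is a collection of non-overlapping families on $W$ satisfying
{\rm (K1)} and {\rm (K3)}. Then there are functions $f_\beta:W\up\beta\to\beta$,
for $\beta<\omega_1$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $f_\beta(x)\geq\hgt(x)$.
\item $f_\alpha=^*f_\beta$ for $\alpha<\beta$.
\item For $\A\in\F$, $f_\beta$ is constant on $a$ for all but finitely many
$a\in\A\up\beta$.
\item For $\A\in\F$ and nonempty finite $u\subseteq\omega_1$, the map
$(x,\beta)\mapsto f_\beta(x)$ is constant on $a\times u$ for all but finitely
many $a\in\A\up\min u$.
\end{enumerate}
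\end{lem}

\begin{proof}
Clause (iv) follows from (ii) and (iii). Indeed, the functions $f_\beta$,
$\beta\in u$, agree on $W\up\min u$ outside a finite set, and this set meets
only finitely many blocks of $\A$.

We may assume $\F\neq\emptyset$, and we arrange (i)--(iii) by recursion. Let
$f_0=\emptyset$. Let $f_{\beta+1}$ extend $f_\beta$ by taking the value $\beta$
at the points of height $\beta$. This preserves (iii), since at most one block
of each $\A\in\F$ contains such a point.

Let $\delta$ be a limit ordinal. Fix $0=\delta_0<\delta_1<\cdots$ cofinal in
$\delta$, and use (K1) to list $\{\A\up\delta:\A\in\F\}$ as
$\A_0,\A_1,\dots$, allowing repetitions. An \emph{$n$-class} is a component of
the graph of $\A_0,\dots,\A_{n-1}$ on $W\up\delta$. Each $n$-class is finite by
(K3), and each $(n+1)$-class is a union of $n$-classes.

Let $X_n$ be the union of the $n$-classes that meet $W\up\delta_n$. Then
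$\emptyset=X_0\subseteq X_1\subseteq\cdots$. An $n$-class that meets both
$W\up\delta_n$ and its complement contains a block of some $\A_i$, $i<n$, that
does the same. Each $\A_i$ has at most one such block. So
$X_n\setminus W\up\delta_n$ is finite for every $n$, and we can choose
$\gamma_n<\delta$ with $X_{n+1}\subseteq W\up\gamma_n$.

The sets $Y_n=X_{n+1}\setminus X_n$ partition $W\up\delta$, and $Y_n$ is a
union of $n$-classes. For $x\in Y_n$, define
\[
f_\delta(x)=\max\{f_{\gamma_n}(y): y\text{ is in the $n$-class of }x\}.
\]
Clause (i) is inherited from $f_{\gamma_n}$.

For (ii), consider an $n$-class in $Y_n$ on which $f_{\gamma_n}$ is not
constant. It contains a block of some $\A_i$, $i<n$, on which $f_{\gamma_n}$ is
not constant. By (iii) at $\gamma_n$, there are only finitely many such blocks.
Hence $f_\delta\up Y_n=^*f_{\gamma_n}$. Given $\alpha<\delta$, finitely many
$Y_n$ cover $W\up\alpha$, and $f_{\gamma_n}=^*f_\alpha$ for each $n$. So
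$f_\delta=^*f_\alpha$.

For (iii), fix $i$. A block of $\A_i$ lies in a single $n$-class for every
$n>i$. So $f_\delta$ is constant on it if it meets some $Y_n$ with $n>i$. The
remaining blocks of $\A_i$ are pairwise disjoint subsets of
$X_{i+1}\subseteq W\up\gamma_i$. Since $f_\delta=^*f_{\gamma_i}$, clause (iii)
at $\gamma_i$ shows that $f_\delta$ is constant on all but finitely many of
them.
\end{proof}

For the rest of this section, $W=\omega_1$.

\begin{lem}\label{lem:rect}
Suppose $\F$ is a thin Kurepa family and $\langle f_\beta:\beta<\omega_1\rangle$
is as in Lemma~\ref{lem:seq}. Then every uncountable family of pairwise
disjoint blocks has an uncountable non-overlapping subfamily $\B$ such that
$(\alpha,\beta)\mapsto f_\beta(\alpha)$ is constant on $a\times b$ for all
$a<b$ in $\B$.
\end{lem}

\begin{proof}
By (K2), we may assume that the family is contained in a member of $\F$. For
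each $b$ in the family, let $h(b)$ be the set of members $a<b$ for which the
map is not constant on $a\times b$. This set is finite by
Lemma~\ref{lem:seq}(iv). Apply Fact~\ref{fact:free}.
\end{proof}

We turn to the existence of thin Kurepa families. A \emph{forest} is a tree
order that may have more than one root.

\begin{lem}\label{lem:forest}
There are forest orders $<_n$ on $\omega_1$, for $n<\omega$, such that
\begin{enumerate}[{\rm (i)}]
\item every point has at most $n$ predecessors in $<_n$;
\item if $\alpha<\beta$, then $\alpha<_n\beta$ for all but finitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We insert the ordinals one at a time, each as a new root or a new leaf. Let
$d_n(\beta)$ be the number of $<_n$-predecessors of $\beta$. Along with (i) and
(ii), we ensure that $n-d_n(\beta)\to\infty$ as $n\to\infty$. Make $0$ a root
of every forest.

Given $\beta>0$, list the ordinals below $\beta$ as $\alpha_0,\alpha_1,\dots$,
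allowing repetitions, and put $\beta_k=\max\{\alpha_0,\dots,\alpha_k\}$. By the
induction hypothesis there are $n_0<n_1<\cdots$ such that, for all $n\geq n_k$,
\[
\alpha_0,\dots,\alpha_k\leq_n\beta_k\quad\text{and}\quad d_n(\beta_k)<n-k.
\]
For $n<n_0$, make $\beta$ a root of $<_n$. For $n_k\leq n<n_{k+1}$, make $\beta$
an immediate $<_n$-successor of $\beta_k$. For these $n$ we then have
$\alpha_0,\dots,\alpha_k<_n\beta$ and $d_n(\beta)\leq n-k$, which gives all
three requirements.
\end{proof}

\begin{thm}\label{thm:exist}
If some collection $\K$ of non-overlapping families on $\omega_1$ satisfies
{\rm (K1)} and {\rm (K2)}, then there is a thin Kurepa family. In particular,
$\diamondsuit^+$ implies that there is one, and so $L$ is a model of
$\mathrm{GCH}+\diamondsuit^+$ with a thin Kurepa family.
\end{thm}

\begin{proof}
Let $\C_n$ be the set of blocks that are $<_m$-chains for all $m\geq n$. These
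sets increase with $n$, and every block belongs to one of them by
Lemma~\ref{lem:forest}(ii). Hence
\[
\F=\{\A\cap\C_n:\A\in\K,\ n<\omega\}
\]
inherits (K1) and (K2) from $\K$.

Any finitely many members of $\F$ are contained in one $\C_n$. In their graph,
every vertex has finite degree and adjacent vertices are $<_n$-comparable. So
(K3) follows from this observation: a connected graph $H$ with finite degrees,
whose edges join comparable points of a forest of finite height, is finite. We
prove it by induction on the height, the case of height one being trivial.
Comparable points lie above the same root, so $H$ contains at most one root.
Deleting that vertex, if present, leaves finitely many connected pieces. They
lie in the forest obtained by removing all roots, which has smaller height.
Hence they are finite.

Now assume $\diamondsuit^+$. Transfer the collection in Fact~\ref{fact:kurepa}
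along a bijection between $\omega_1$ and the set of blocks, and let $\K$
consist of the resulting families that are non-overlapping. Condition (K1)
holds because the blocks below a countable ordinal correspond to a bounded
subset of $\omega_1$. An uncountable pairwise disjoint family has an
uncountable non-overlapping subfamily, and this contains an uncountable member
of $\K$. So (K2) holds too.
\end{proof}

\section{A parity coloring on a Suslin tree}

Let $S$ be a complete coherent Suslin tree. Choose a node $r_\gamma\in S$ of
each height $\gamma<\omega_1$, and define the \emph{parity} of $t\in S$ by
\[
\pty(t)=|D_{t,r_{\hgt(t)}}|\bmod 2.
\]
Changing one coordinate changes the parity:
\begin{equation}\label{eq:flip}
\pty(t^\xi)=1-\pty(t)\quad\text{for }\xi<\hgt(t).
\end{equation}

Given functions $g_\beta:S\up\beta\to\beta$ with $g_\beta(x)\geq\hgt(x)$, define
$c:[S]^2\to2$ by
\begin{equation}\label{eq:color}
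c(x,y)=\pty\bigl(y\up g_{\hgt(y)}(x)\bigr)\quad\text{if }\hgt(x)<\hgt(y),
\end{equation}
and let $c$ be $0$ on pairs of equal height.

\begin{defn}
A pair $a<b$ of blocks of $S$ is \emph{uniform} for a coloring $c$ if there is
an ordinal $\gamma$ such that, for all $x\in a$ and $y\in b$,
\[
\hgt(x)\leq\gamma<\hgt(y)\quad\text{and}\quad c(x,y)=\pty(y\up\gamma).
\]
The coloring is \emph{coherent} if, whenever $y<_Sz$, we have $c(x,y)=c(x,z)$
for all but finitely many $x<_Sy$.
\end{defn}

Two properties of the coloring \eqref{eq:color} can be read off the formula.
\begin{enumerate}[(a)]
\item If $x<_Sy<_Sz$ and $g_{\hgt(y)}(x)=g_{\hgt(z)}(x)$, then $c(x,y)=c(x,z)$.
\item If $a<b$ and $(x,y)\mapsto g_{\hgt(y)}(x)$ is constant on $a\times b$,
then $a<b$ is uniform.
\end{enumerate}

The first theorem recovers the coloring of \cite{Peng} for a prescribed
collection of families on $S$. It is not needed for the partition relation.

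\begin{thm}\label{thm:coloring}
Suppose $\F$ is a collection of non-overlapping families on $S$ satisfying
{\rm (K1)} and {\rm (K3)}. Then there is a coherent $c:[S]^2\to2$ such that,
for each $\A\in\F$ and each block $b$, the pair $a<b$ is uniform for all but
finitely many $a\in\A$ with $a<b$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:seq} with $W=S$, and use $g_\beta=f_\beta$ in
\eqref{eq:color}. Coherence follows from clause (ii) and (a). Uniformity
follows from (b) and clause (iv), applied to the set of heights of $b$.
\end{proof}

\begin{thm}\label{thm:refine}
Suppose there is a thin Kurepa family. Then there is a coherent
$c:[S]^2\to2$ with the following property, both in $V$ and in every ccc
extension of $V$. Every uncountable family of pairwise disjoint blocks of $S$
has an uncountable non-overlapping subfamily in which all pairs $a<b$ are
uniform.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:seq} to the thin Kurepa family, and use
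$g_\beta(x)=f_\beta(\hgt(x))$ in \eqref{eq:color}. Coherence follows from
clause (ii) and (a).

Given a family as in the statement, we may assume that it is non-overlapping,
since the levels of $S$ are countable. Apply Lemma~\ref{lem:rect} to the sets
of heights of its blocks, and then use (b). By Lemma~\ref{lem:ccc}, the same
argument works in any ccc extension, whether or not $S$ is still Suslin there.
\end{proof}

Let us compare these statements with those of \cite{Peng}. Suppose that $a<b$
is uniform with witness $\gamma$, and that $\xi$ is less than the height of
some node of $a$. Let $b^0,b^1\subseteq b$ be nonempty chains such that
$D_{y,z}=\{\xi\}$ for all $y\in b^0$ and $z\in b^1$. The nodes of each chain
have a common restriction to $\gamma$, and the two restrictions differ exactly
at $\xi$. By \eqref{eq:flip}, $c$ is constant on $a\times b^0$ and takes the
opposite constant value on $a\times b^1$. This is the pattern of colors
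required in \cite[Theorems 15 and 17]{Peng}. The first of these follows from
Theorem~\ref{thm:coloring} by taking for $b$ two nodes of the same level. The
conclusion of the second follows from Theorem~\ref{thm:refine} by taking as
blocks the unions of the finite sets of configurations considered there.

We can now prove the main result.

\begin{cor}\label{cor:main}
Assume that a thin Kurepa family exists, as it does under $\diamondsuit^+$. Let
$\PP$ be a ccc poset, and let $\dot S$ be a $\PP$-name for a complete coherent
Suslin tree. Then $\PP*\dot S$ forces $\PR$.
\end{cor}

\begin{proof}
Work in an extension by $\PP$, and let $S$ be the value of $\dot S$. By
Lemma~\ref{lem:ccc} there is still a thin Kurepa family, so we can take $c$ as
in Theorem~\ref{thm:refine}. For a generic branch $z:\omega_1\to2$ of $S$, put
\[
\pi(\eta,\zeta)=c(z\up\eta,z\up\zeta)\qquad(\eta<\zeta<\omega_1).
\]
Fix $i<2$, and suppose that $s\in S$ forces $\dot\A$ to be an uncountable
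family of pairwise disjoint blocks of $\omega_1$. It suffices to find an
extension of $s$ forcing that $\pi$ is constantly $i$ on $u\times v$ for some
$u<v$ in $\dot\A$.

Put $\xi=\hgt(s)$. For each countable $\alpha>\xi$, choose nodes
$t_{\alpha,0}$ and $t_{\alpha,1}=(t_{\alpha,0})^\xi$ extending $s$, and blocks
$u_{\alpha,0},u_{\alpha,1}\subseteq[\alpha,\hgt(t_{\alpha,0}))$, such that
\[
t_{\alpha,e}\Vdash u_{\alpha,e}\in\dot\A\qquad(e<2).
\]
To do so, first extend $s$ properly to a node $t$ that forces some block above
$\alpha$ into $\dot\A$. Then extend $t^\xi$ to a node $t_{\alpha,1}$ that does
the same and is higher than both blocks. The node
$t_{\alpha,0}=(t_{\alpha,1})^\xi$ extends $t$, so this works. Let
\[
a_\alpha=\{t_{\alpha,0}\}\cup\{t_{\alpha,e}\up\eta: e<2,\ \eta\in u_{\alpha,e}\}.
\]

All nodes of $a_\alpha$ have height at least $\alpha$, so uncountably many of
these blocks are pairwise disjoint. Refine them by Theorem~\ref{thm:refine}.
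Since $S$ is Suslin, the refined family has members $a_\alpha$ and $a_\beta$
with $t_{\alpha,0}<_St_{\beta,0}$. Then $t_{\alpha,1}<_St_{\beta,1}$ as well,
and $a_\alpha<a_\beta$ is a uniform pair. Let $\gamma$ be a witness, and note
that $\gamma\geq\alpha>\xi$.

For each $e<2$, the node $t_{\beta,e}$ forces that $u_{\alpha,e}<u_{\beta,e}$
are both in $\dot\A$. For $\eta\in u_{\alpha,e}$ and $\zeta\in u_{\beta,e}$, it
also forces
\[
\pi(\eta,\zeta)=c(t_{\alpha,e}\up\eta,\,t_{\beta,e}\up\zeta)
=\pty(t_{\beta,e}\up\gamma).
\]
By \eqref{eq:flip}, the right side equals $i$ for one of the two values of $e$.
For that value, $t_{\beta,e}$ is the required extension of $s$.
\end{proof}

The witness $\pi$ also has the two further properties noted in \cite{Peng}.
Explicitly, $\pi(\eta,\zeta)=\pty(z\up f_\zeta(\eta))$, so $\pi$ is coherent.
Since $S$ is ccc, Lemma~\ref{lem:rect} applies in the final model. There, every
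uncountable pairwise disjoint family of blocks therefore has an uncountable
subfamily in which $\pi$ is constant on each rectangle $a\times b$ with $a<b$.

\end{document}
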